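\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ar}[1]{\xrightarrow{#1}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\prof}{\mathrm{prof}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\ack}{\mathrm{ack}}
\newcommand{\fit}{\trianglelefteq}
\newcommand{\cut}{\mathord{\upharpoonright}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\NN}{\mathbb N}

\title{Complementing Arbitrary Patterns\\ in the Strict $\lambda$-Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

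\begin{abstract}
We study the relative complement problem for higher-order patterns in the
strict $\lambda$-calculus of Momigliano and Pfenning. Their algorithm requires
that constructors be strict and that no existential variable be repeated. We
give an algorithm that needs neither condition. Over any finite signature, it
decides whether a Boolean combination of patterns is equivalent to a finite
set of patterns, and it computes such a set whenever one exists. The result
extends to first-order formulas over pattern equations. We also decide
extensional equality and inhabitation, proving a conjecture of Momigliano and
Pfenning. For Boolean combinations the algorithm takes Ackermannian time. No
primitive recursive bound is possible, even for the complement of a single
linear pattern.
\end{abstract}

\section{Introduction}

To negate a definition by clauses, one has to describe the terms that match
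none of the clause heads. If the result is to be a program again, the
description should itself be a finite set of patterns. For higher-order
patterns~\cite{Miller} this is not possible in general, because a pattern
cannot demand that a bound variable occur. Momigliano and Pfenning~\cite{MP}
introduced the strict $\lambda$-calculus to express such demands. They proved
that finite sets of its patterns are closed under complement and intersection,
under two hypotheses. Patterns must be \emph{linear}: no existential variable
is repeated. They must also be \emph{simple}: constants and bound variables
are strict in their arguments, and abstractions are unrestricted. In their
conclusions they ask for a complement algorithm for the full calculus. They
also conjecture that inhabitation is decidable, which would give a test for
extensional equality.

Closure under complement fails when either hypothesis is dropped. The most one
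can ask, therefore, is an algorithm that finds a finite complement whenever
there is one, and reports that there is none otherwise. We give such an
algorithm. The following hold for arbitrary finite signatures and for
arbitrary patterns of the strict calculus, of any order.
\begin{enumerate}
\item It is decidable whether a Boolean combination of patterns is equivalent
to a finite set of patterns. If it is, such a set can be computed in
Ackermannian time (Theorem~\ref{thm:main}).
\item No primitive recursive bound holds for the size of this set, even for
the complement of one linear pattern (Theorem~\ref{thm:lower}).
\item Inhabitation is decidable, and so is extensional equality of Boolean
combinations (Theorems~\ref{thm:inhab} and~\ref{thm:empty}).
\item The first-order theory of pattern equations is decidable. It is also
decidable whether the solutions of a formula are given by a finite set of
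patterns (Theorem~\ref{thm:fo}).
\end{enumerate}
We further show that if a set and its complement are both given by finitely
many patterns, then linear patterns suffice for both.

Section~\ref{sec:prelim} reviews earlier work and fixes notation.
Section~\ref{sec:generic} isolates patterns on which Boolean combinations can
be evaluated syntactically. Section~\ref{sec:inhab} treats inhabitation, and
Section~\ref{sec:tall} derives from it a way of enlarging several terms
simultaneously. The algorithm follows in Section~\ref{sec:compl} and the lower
bound in Section~\ref{sec:size}. Section~\ref{sec:algebra} deals with
linearity and quantifiers, and Section~\ref{sec:concl} lists what remains open.

\section{Preliminaries and Related Work}
\label{sec:prelim}

For first-order terms, Lassez and Marriott~\cite{LM} decided whether the
instances of a term, less those of finitely many others, have a finite
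explicit representation. Tajine~\cite{Tajine} extended this to all equational
formulas, where the problem is called \emph{negation elimination}.
Pichler~\cite{Pichler} proved it coNP-complete for existential formulas in
disjunctive normal form. From this line of work we take the idea of satisfying
disequations by terms of very different sizes.

For simply-typed patterns, Lugiez~\cite{Lugiez} decided the validity of
quantified equational formulas. His solved forms contain constraints that lie
outside the language of patterns. We know of no earlier procedure that decides
whether such constraints can be avoided, even for simple types.

If all function types are strict and there are no constants, inhabitation is
provability in implicational relevance logic. Kripke~\cite{Kripke} proved this
decidable. Schmitz~\cite{Schmitz} proved it \textsc{2-ExpTime}-complete by
translations to and from branching vector addition systems, and
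Section~\ref{sec:inhab} adapts his translation.

We now recall the calculus of~\cite{MP}. Its types are $A::=a\mid A\ar{k}B$,
where the \emph{label} $k$ is $1$ (strict), $0$ (irrelevant) or $u$
(undetermined). Every well-typed term has a canonical, that is, long
$\beta\eta$-normal, form of the same type in the same
context~\cite[Section~4]{MP}. We use only canonical forms, over a finite
signature $\Sigma$.

A \emph{pre-pattern} of type $A_1\ar{k_1}\cdots A_n\ar{k_n}a$ is an expression
$\lambda x_1^{k_1}\ldots x_n^{k_n}.\,R$, where $x_i$ has type $A_i$ and the
\emph{body} $R$ is
\[
 h\,M_1^{l_1}\cdots M_r^{l_r}\quad\text{(rigid)}\qquad\text{or}\qquad
 E\,y_1^{l_1}\cdots y_r^{l_r}\quad\text{(flexible)}.
\]
Here $h$ is a constant or variable and $E$ an existential variable, in each
case of a type $B_1\ar{l_1}\cdots B_r\ar{l_r}a$. The $M_i$ are pre-patterns of
types $B_i$. The $y_i$ are distinct variables of types $B_i$, whose
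$\eta$-expansions are left implicit. The word ``variable'' alone means an
ordinary variable, and renamings always preserve types.

We regard a pre-pattern as a tree. Its nodes are bodies, the children of a
rigid node are the bodies of its arguments, and flexible nodes are leaves. The
root has depth zero, the \emph{height} is the greatest depth of a node, and
$M|_p$ is the body at node $p$. When two trees are compared, corresponding
binders are given the same name.

Typing can be described by \emph{grades} $\bot<0<u<1$, where $\bot$ means
absence. Abstractions over other variables do not change the grade
$\gr_x(M)$. The grade of $x$ in a flexible body is its label there, or $\bot$
if $x$ is not an argument. For rigid bodies,
\[
 \gr_x(h\,M_1^{l_1}\cdots M_r^{l_r})
 =\max\bigl(g,\ \min(l_1,\gr_xM_1),\ldots,\min(l_r,\gr_xM_r)\bigr),
\]
where $g=1$ if $h=x$ and $g=\bot$ otherwise. Put
\[
 g\fit k\quad\text{iff}\quad g=k,\ \text{ or }\ k=u,\ \text{ or }\
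 (g,k)=(\bot,0).
\]
This is a partial order. Inspection of the four grades shows that $\max$ and
$\min(l,\cdot)$ are monotone for it.

\begin{definition}[Patterns]
A \emph{pattern} is a pre-pattern in which every abstraction $\lambda x^k.N$
satisfies $\gr_x(N)\fit k$. A \emph{term} is a pattern without existential
variables; we also call it \emph{ground}. From now on, bodies are patterns of
atomic type.
\end{definition}

\begin{lemma}[Typing by Grades]
\label{le:typing}
Let the free variables of a pre-pattern $M$ be declared in
$\Gamma,\Omega,\Delta$. The judgment $\Gamma;\Omega;\Delta\vdash M\Uparrow A$
of~\cite{MP}, with existential variables typed as constants, holds iff $M$ is
a pattern of type $A$ in which the variables of $\Delta$ have grade $1$ and
those of $\Omega$ have grade at most $0$.
\end{lemma}
\begin{proof}
By induction on $M$, taking arguments one at a time. Heads and abstractions
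are immediate. If $x$ has grade $g$ in a function and $g'$ in its argument,
which is labelled $l$, its grade in the application is $\max(g,\min(l,g'))$.
This is $1$ iff $g=1$ or $l=g'=1$. It is at most $0$ iff $g\le0$ and either
$l=0$ or $g'\le0$. These are the ways in which the three application rules
distribute $\Delta$ and $\Omega$.
\end{proof}

By abstracting $\Gamma,\Omega,\Delta$ with labels $u,0,1$, we may therefore
assume that input patterns are closed.

A \emph{substitution} assigns to existential variables closed patterns of
their types. If $\theta(E)=\lambda\bar z^{\bar l}.R$, it replaces $E\,\bar y$
by $R[\bar y/\bar z]$. By monotonicity $\gr_x(P\theta)\fit\gr_x(P)$, so
$P\theta$ is again a pattern. We write $P\preceq Q$ if $Q=P\theta$ for some
$\theta$, and $\|P\|$ for the set of terms $M$ with $P\preceq M$.

A Boolean combination $\cB$ of closed patterns of one type $A$ denotes a set
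$\|\cB\|$ of closed terms of type $A$. Its height is the greatest height of
its patterns. A set is \emph{finitely representable} if it equals
$\|\cP\|=\bigcup_{P\in\cP}\|P\|$ for a finite set $\cP$ of closed patterns.

\begin{example}
Let $P=\lambda x^u.E\,x^0$, of type $a\ar{u}a$. With constants $b:a$ and
$c:a\ar{u}a$, the complement of $P$ consists of the terms $\lambda x^u.c^n x$.
It is not finitely representable~\cite[Section~5]{MP}: a pattern that matches
$\lambda x^u.c^nx$, for $n$ above its height, also matches
$\lambda x^u.c^nb$. If $b$ is deleted, the same set is
$\|\lambda x^u.E\,x^u\|$. So the answer depends on the ways in which a long
common prefix can be completed.
\end{example}

Throughout, $\cT$ is the set of subexpressions of $A$ and of the types in
$\Sigma$. All variables and bodies have types in $\cT$. We fix $w\ge3$
bounding the number of arguments of these types. A pattern then has fewer than
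$w^{d+1}$ nodes of depth at most $d$. Up to the names of existential
variables, the closed patterns of a given type and height can be listed in
elementary time.

Let $F_0(n)=n+1$ and $F_{j+1}(n)=F_j^{n+1}(n)$. A quantity is
\emph{Ackermannian} if it is at most $F_n(n)$ for some $n$ elementary in the
input size. Put $\Lambda(D,b)=F_{D+4}(D+b)$. If $D$ is elementary and $b$ is
Ackermannian, then $\Lambda(D,b)$ is Ackermannian, as is any elementary
function of $b$. We need a coarse form of the known bounds for Dickson's
lemma~\cite{McAloon,FFSS}, and include its proof.

\begin{lemma}[Bad Sequences]
\label{le:bad}
Let $b\ge2$. Let $(t_1,v_1),(t_2,v_2),\ldots$ have tags $t_j$ in a set of size
at most $b$, and vectors $v_j\in\NN^D$ with entries at most $b^j$. Suppose the
sequence is \emph{bad}: there are no $i<j$ with $t_i=t_j$ and $v_i\le v_j$.
Then its length is at most $\Lambda(D,b)$.
\end{lemma}
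\begin{proof}
A box of dimension $r$ fixes the tag and all but $r$ coordinates. We maintain
boxes that cover the rest of the sequence, starting with one box per tag. At
step $j$, take a box containing $(t_j,v_j)$, of dimension $r$. Any later
element in it is smaller than $v_j$ in a free coordinate. So we may replace
the box by at most $rb^j$ boxes of dimension $r-1$.

Suppose $n\ge D+b$ bounds the numbers of boxes and of steps taken. After one
more step, $n+n^{n+2}\le F_3(n)$ does so. We claim that $F_{r+3}(n)$ does so
after a run of steps that replace only boxes of dimension below $r$, followed
by at most one arbitrary step. We have just seen this for $r=0$. A run for
$r+1$ creates no box of dimension $r$ before its final arbitrary step, so it
replaces at most $n$ such boxes before that step. It thus divides into at most
$n+1$ runs for $r$, which proves the claim. Now take $r=D+1$.
\end{proof}

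\section{Generic Patterns}
\label{sec:generic}

Reading off the value of each existential variable from one of its occurrences
shows that $P\preceq Q$ iff the following hold.
\begin{description}
\item[(M1)] Each rigid node of $P$ is a node of $Q$ with the same head.
\item[(M2)] At each flexible node $p$ of $P$, we have
$\gr_x(Q|_p)\fit\gr_x(P|_p)$ for all $x$.
\item[(M3)] If $P|_p=E\,\bar y$ and $P|_q=E\,\bar z$, then
$Q|_q=Q|_p[\bar z/\bar y]$.
\end{description}
The matching substitution is unique on the existential variables of $P$.

Write $Q\models\cB$ if $\cB$ is true when each of its patterns $P$ is read as
the assertion $P\preceq Q$. For a term, this is membership in $\|\cB\|$. Write
$Q\equiv_dQ'$ if $Q$ and $Q'$ are instances of the same patterns of height at
most $d$. By transitivity of $\preceq$,
\begin{equation}
\label{eq:sandwich}
 Q\preceq Q'\preceq Q''\ \text{ and }\ Q\equiv_dQ''
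 \qquad\text{imply}\qquad Q'\equiv_dQ''.
\end{equation}

\begin{definition}[Exact and Generic Patterns]
A closed pattern $\lambda\bar z^{\bar l}.R$ is \emph{exact} if
$\gr_{z_i}(R)=l_i$ for all $i$. A substitution is exact if its values are.
$\Val(E)$ is the set of exact closed terms of the type of $E$, and $E$ is
\emph{infinite} if $\Val(E)$ is. A pattern is \emph{$d$-deep} if all its
flexible nodes have depth greater than $d$. It is \emph{$d$-generic} if
moreover all its existential variables are infinite.
\end{definition}

An exact substitution preserves all grades at all nodes. To \emph{abstract} a
node is to replace it by a fresh existential variable, applied to the free
variables of the node labelled by their grades. This also preserves grades,
and an exact substitution undoes it.

\begin{lemma}[Abstraction]
\label{le:abs}
Let $M$ be a closed pattern whose flexible nodes, if any, have depth at most
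$d$. Then $M=Q\sigma$, where $Q\equiv_dM$ has height at most $w^{d+1}$, and
$\sigma$ is an exact ground substitution for fresh existential variables that
occur in $Q$ only at depths greater than $d$.
\end{lemma}
\begin{proof}
Identify bodies that differ by an injective renaming of free variables. Let
$K$ be the set of classes of the nodes of $M$ of depth at most $d$. Descend
from the root, keeping each node whose class is in $K$ and abstracting the
first nodes whose class is not. The latter have depth greater than $d$, so
they are ground. Use one existential variable for each class, with arguments
in order of first occurrence. This defines $Q$ and $\sigma$.

The kept nodes on a branch have different sizes in $M$, hence different
classes. So $Q$ has height at most $|K|\le w^{d+1}$. Down to depth $d$, the
patterns $Q$ and $M$ have the same heads and grades. Moreover $Q|_p$ is a
function of $M|_p$ that commutes with injective renamings. Hence (M1)--(M3)
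pass from $M$ to $Q$ for patterns of height at most $d$. The converse follows
from $Q\preceq M$.
\end{proof}

\begin{lemma}[Separation]
\label{le:sep}
Let $Q$ be closed and $d$-deep.
\begin{enumerate}
\item Let $\theta$ be exact and give each existential variable of $Q$ a
non-ground value, with no existential variable common to the values of two of
them. Then $Q\theta\equiv_dQ$.
\item If $Q$ is $d$-generic, then $Q\theta\equiv_dQ$ for some exact $\theta$
that makes $Q$ ground.
\end{enumerate}
\end{lemma}
\begin{proof}
For patterns of height at most $d$, conditions (M1) and (M2) are the same for
$Q$ and $Q\theta$. For (M3) it suffices to show that $U\ne V$ implies
$U\theta\ne V\theta$, where $U$ and $V$ are injective renamings of nodes of
$Q$. Descend along equal rigid heads to a difference. Distinct rigid heads
remain distinct, so we may assume that $U=E\,\bar y$.
\begin{description}
\item[Case] $V=E\,\bar z$ with $\bar z\ne\bar y$. By exactness every parameter
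of $\theta(E)$ occurs in its body, so $U\theta\ne V\theta$.
\item[Case] $V$ is rigid and contains $E$. Then $V\theta$ has more nodes than
$U\theta$.
\item[Case] $V$ does not contain $E$. In (1), $U\theta$ contains an
existential variable that $V\theta$ lacks. In (2), let $s_X$ be the number of
nodes of $\theta(X)$. Equality would give
$s_E=c+\sum_{X\ne E}n_Xs_X$, with $c$ and the $n_X$ natural numbers bounded by
the size of $Q$. These equations define finitely many hyperplanes. Each $s_X$
can be chosen independently from an infinite set, so all of them can be
avoided.\qedhere
\end{description}
\end{proof}

\begin{corollary}[Generic Evaluation]
\label{co:generic}
If $\cB$ and $\cB'$ have height at most $d$ and $\|\cB\|=\|\cB'\|$, then they
are satisfied by the same closed $d$-generic patterns.
\end{corollary}

\section{The Inhabitation Theorem}
\label{sec:inhab}

The \emph{profile} $\prof(M)\in\NN^{\cT\times\{0,u,1\}}$ of a term counts its
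free variables by type and grade. Let $I_a$ be the set of profiles of terms of
atomic type $a$. We need more than decidability of $I_a$: we need a point
beyond which the counts no longer matter. Write $\mathbf1_i$ for the unit
vector at coordinate $i$. A set $S$ of vectors has \emph{threshold} $b\ge1$
if, for all $v\in S$ and all $i$,
\[
 v(i)\ge2\ \text{ implies }\ v-\mathbf1_i\in S,\qquad
 v(i)\ge b\ \text{ implies }\ v+\mathbf1_i\in S.
\]

\begin{theorem}[Inhabitation]
\label{thm:inhab}
There is a computable Ackermannian number $b$ such that every $I_a$ has
threshold $b$. Membership in $I_a$ is decidable in Ackermannian time.
\end{theorem}

By Lemma~\ref{le:typing} and the existence of canonical forms, a judgment
$\Gamma;\Omega;\Delta\vdash{?}:A$ is inhabited iff one of finitely many
profiles lies in $I_a$, where $a$ is the target of $A$. So the theorem includes
the conjecture of~\cite{MP}.

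We first describe profiles by a system of counters. We repeatedly use the fact
that identifying free variables of one type in a term gives a term, in which
the common variable has the greatest of their grades.

A \emph{budget} is a map $\beta$ from $\cT$ to grades. A term \emph{respects}
$\beta$ if each of its free variables, of type $B$ say, has grade at most
$\beta(B)$. The coordinate $(B,g)$ is \emph{live} if $g\le\beta(B)$. For a
label $l$, let $\beta_l(B)$ be $1$ if $l\le\beta(B)$, and $\beta(B)$
otherwise. Then
\begin{equation}
\label{eq:adj}
 \min(l,g)\le\beta(B)\quad\text{iff}\quad g\le\beta_l(B).
\end{equation}
Let $\pi_l$ be the additive map that sends $\mathbf1_{B,g}$ to
$\mathbf1_{B,\min(l,g)}$. We derive triples of a budget, a type in $\cT$ and a
nonnegative vector by two rules:
\[
 \frac{(\beta',\,C,\,v+v')}{(\beta,\,B\ar{k}C,\,v)}\ \mathtt{Abs}
 \qquad\qquad
 \frac{(\beta_{l_i},\,B_i,\,v_i)\quad(1\le i\le r)}
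      {(\beta,\,a,\,v_0+\sum_i\pi_{l_i}v_i)}\ \mathtt{App}
\]
In $\mathtt{Abs}$, the vector $v'$ is $\mathbf1_{B,1}$ if $k=1$ and zero
otherwise. The budget $\beta'$ agrees with $\beta$ except at $B$, where it is
$\max(\beta(B),0)$ if $k=0$, and $1$ otherwise. There is a rule $\mathtt{App}$
for $H=B_1\ar{l_1}\cdots B_r\ar{l_r}a$ in two cases: $H$ is the type of a
constant and $v_0$ is zero, or $\beta(H)=1$ and $v_0=\mathbf1_{H,1}$.

Let $\Cov(\beta,C)$ consist of the nonnegative vectors below some $v$ with
$(\beta,C,v)$ derivable. For a vector $v$, let $\beta^v(B)$ be the greatest
$g$ with $v(B,g)>0$, or $\bot$ if there is none.

\begin{lemma}[Adequacy]
\label{le:adequacy}
$v\in I_a$ iff $v\in\Cov(\beta^v,a)$.
\end{lemma}
\begin{proof}
First, if a term $M$ of type $C$ respects $\beta$, then
$\prof(M)\in\Cov(\beta,C)$. This is by induction on $M$. If $M=\lambda x^k.N$,
then $N$ respects $\beta'$ and $\prof(N)\ge\prof(M)+v'$. If $M$ is an
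application, then $M_i$ respects $\beta_{l_i}$ by~\eqref{eq:adj}. Also
$\prof(M)\le v_0+\sum_i\pi_{l_i}\prof(M_i)$, because the grade of each variable
is attained at the head or in an argument. This proves the forward
implication.

Second, if $(\beta,C,v)$ is derivable, then some term of type $C$ respects
$\beta$ and has profile at least $v$ on the live coordinates. This is by
induction on the derivation.
\begin{description}
\item[Case] $\mathtt{App}$. Rename the terms given by the induction hypothesis
so that their free variables are disjoint. Apply the constant, or a fresh
variable of type $H$, to them. The profile is then exactly
$v_0+\sum_i\pi_{l_i}\prof(M_i)$. By~\eqref{eq:adj}, the result respects
$\beta$, and its live coordinates receive contributions only from live
coordinates of the premises.
\item[Case] $\mathtt{Abs}$. Let $N$ be given by the induction hypothesis, and
let $Y$ be the set of its free variables of type $B$ and grade above
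$\beta(B)$. If $k=1$, then $(B,1)$ is live for $\beta'$, so $N$ has a variable
of type $B$ and grade $1$. It belongs to $Y$ unless $\beta(B)=1$; in that case
$Y$ is empty and we add it. If $k=0$, all members of $Y$ have grade $0$.
Replace the members of $Y$ by one fresh $x$ and prefix $\lambda x^k$. The
result is a term that respects $\beta$. The only possible loss on a coordinate
live for $\beta$ is one unit at $(B,1)$ when $k=1$.
\end{description}

Now let $v\in\Cov(\beta^v,a)$. The support of $v$ is live, so some term
respects $\beta^v$ and has profile at least $v$. Select $v(B,g)$ of its
variables for each $(B,g)$. Identify every other free variable of type $B$ with
a selected one of grade $\beta^v(B)$. The profile is now $v$.
\end{proof}

The next proof follows the acceleration method of Karp and Miller~\cite{KM},
which Verma and Goubault-Larrecq~\cite{VG} extended to branching systems. The
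maps $\pi_l$, which move the entire content of a counter, require an
additional argument.

\begin{proof}[Proof of Theorem~\ref{thm:inhab}]
Call the pairs $(\beta,C)$ \emph{states of level $1$}. For $l\in\{0,u\}$ add
states $(\beta,C,l)$ of level $l$, each reached from $(\beta,C)$ by a rule that
applies $\pi_l$. Let $\mathtt{App}$ take its premises with $l_i\ne1$ from these
states. Extend $\Cov$ to them. Every rule now either applies $\pi_l$ to a
single premise, or adds at most $w$ premises and a fixed vector with entries in
$\{-1,0,1\}$, provided the sum is nonnegative. Let $S$ be the number of states
and $D$ the number of coordinates.

A \emph{configuration} is a state $q$ with a vector over $\NN\cup\{\omega\}$.
Configurations are compared only when their states agree, and rules extend to
them by letting $\omega$ absorb addition. A configuration is \emph{valid} if
every finite vector below it lies in $\Cov(q)$. Rules preserve validity, as one
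sees by replacing $\omega$ with large integers. A valid configuration of level
$l$ vanishes on coordinates of grade above $l$.

Say that $y$ \emph{accelerates} a valid $x$ if $y$ arises by changing some
entries of $x$ to $\omega$, and $y+\gamma$ is valid for every finite
$\gamma\ge0$ for which $x+\gamma$ is valid. This relation is reflexive and
transitive. So every valid configuration has a \emph{maximal} acceleration,
one that has no proper acceleration.

Put $K_0=\emptyset$. For each conclusion of a rule with premises in $K_j$ that
is not below a member of $K_j$, choose a maximal acceleration. Add these to
$K_j$ to obtain $K_{j+1}$. The choices need not be effective. All members of
$K_j$ are valid, and by induction their finite entries are less than $w^j$.

A conclusion treated at stage $j+1>1$ has a premise added at stage $j$, since
otherwise it would be below a member of $K_j$. Suppose something is added at
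stage $n$. Then there is a chain $x_1,\ldots,x_n$, where $x_j$ is added at stage
$j$ and, for $j>1$, comes from a rule with $x_{j-1}$ among its premises. We
have $x_j\not\le x_i$ for $i<j$. If $l_j$ is the level of $x_j$, then for every
finite $\gamma\ge0$,
\begin{equation}
\label{eq:step}
 x_{j-1}+\gamma\ \text{ valid}\qquad\text{implies}\qquad
 x_j+\pi_{l_j}\gamma\ \text{ valid}.
\end{equation}

\emph{Claim. There are no $i<j$ such that $x_i\le x_j$, both have the same
$\omega$-coordinates, and $l_t\ge l_j$ for all $i<t\le j$.}

Otherwise $x_j=x_i+\delta$, where $\delta\ne0$ is finite and vanishes on the
$\omega$-coordinates. Let $x_j+\gamma$ be valid. Then $\delta+\gamma$ vanishes
on grades above $l_j$, so it is fixed by each $\pi_{l_t}$ with $i<t\le j$.
Starting from $x_i+(\delta+\gamma)$ and applying~\eqref{eq:step}, we find that
$x_j+\delta+\gamma$ is valid. By iteration, $x_j+r\delta+\gamma$ is valid for
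all $r$. Thus $x_j+\omega\delta$ is a proper acceleration of $x_j$, a
contradiction.

For a label $g$, let $j_g$ be the last index $t\le j$ with $l_t\le g$. If there
is none, let $j_g=0$, where $x_0$ is the zero vector at a dummy state. Attach to
$j$ the three configurations $x_{j_g}$. Use their states and
$\omega$-coordinates as a tag, and replace $\omega$ by zero to get a vector in
$\NN^{3D}$. This sequence is bad. Indeed, given $i<j$, let $g$ be the least of
$l_{i+1},\ldots,l_j$. Then $i_g\le i<j_g$, the level at $j_g$ is $g$, and all
levels in $(i_g,j_g]$ are at least $g$. Equal tags would give $i_g\ne0$, and
comparable vectors would then contradict the claim for $i_g<j_g$. By
Lemma~\ref{le:bad},
\[
 n\le n_0:=\Lambda\bigl(3D,\ w+((S+1)2^D)^3\bigr).
\]

Hence $K_{n_0+1}=K_{n_0}$. Since the rules are monotone, every derivable
configuration is below a member of $K_{n_0}$. Put $b=w^{n_0}$. It follows that
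a valid configuration stays valid when all its entries of size at least $b$
are changed to $\omega$: truncate it at $b$, and take a member of $K_{n_0}$
above the truncation.

Now compute the least set of configurations closed under applying a rule and
then making this change. It has at most $S(b+1)^D$ members. They are valid, and
every derivable configuration is below one of them. This decides $\Cov$, and
hence $I_a$ by Lemma~\ref{le:adequacy}. Finally, neither operation in the
definition of a threshold changes $\beta^v$, and both preserve membership in
$\Cov(\beta^v,a)$. So $I_a$ has threshold $b$.
\end{proof}

\section{Tall Terms}
\label{sec:tall}

For a term $M$, let $M\cut n$ be the linear pattern obtained by abstracting
all nodes of depth $n$. Write $N\fit_nM$ if $M\cut n\preceq N$. This says that
$N$ and $M$ have the same heads at depths less than $n$, and that
$\gr_x(N|_p)\fit\gr_x(M|_p)$ for all $x$ and all nodes $p$ of depth $n$. By
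monotonicity the inequalities then hold at smaller depths too, so
$\fit_{n+1}$ implies $\fit_n$. If $N\fit_nM$ and either term has height less
than $n$, then $N=M$.

\begin{definition}[Shapes]
Consider a tuple $(R_0,\ldots,R_m)$ of ground bodies of one type $a$. The
\emph{colour} of a variable $x$ is its type together with
$(\gr_xR_0,\ldots,\gr_xR_m)$. The \emph{shape} of the tuple consists of $a$ and
the vector that counts by colour the variables free in some $R_i$. The tuple is
\emph{$n$-close} if $R_0\fit_nR_i$ for all $i$. It is \emph{$n$-tall} if
moreover $R_0$ has height at least $n$.
\end{definition}

\begin{theorem}[Stabilization]
\label{thm:stab}
For each $m\ge0$ one can compute $\nu_m\ge1$ such that every shape with a
$\nu_m$-tall tuple $(R_0,\ldots,R_m)$ has $n$-tall tuples for all $n$. If $m$
is elementary in the input size, then $\nu_m$ is Ackermannian.
\end{theorem}
\begin{proof}
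Let $\cC_n$ and $\cH_n$ be the sets of shapes of $n$-close and $n$-tall tuples.
Both sequences decrease. We bound the time at which they stabilize, in the
manner of backward analysis for well-structured systems~\cite{ACJT}.

A tuple is $(n+1)$-close iff its members have a common head and each tuple of
corresponding children is $n$-close. It is $(n+1)$-tall iff, in addition, one
of the child tuples is $n$-tall. We may replace a child tuple by any tuple of
the same shape, renamed so that each variable keeps its colour. This affects
neither the conditions on abstractions nor the shape of the parent.
Consequently, once $(\cC_n,\cH_n)=(\cC_{n-1},\cH_{n-1})$, the pair never
changes again.

Put $\rho=4^{(m+1)w}$. We show that, for each $a$, both $\cC_n$ and $\cH_n$
have threshold $b_n=b(2\rho)^n$. To decrease a count, identify two variables of
the same colour. This preserves height, and it preserves $\fit_n$ because
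$\max$ is monotone for $\fit$. To increase a count we use induction on $n$.
\begin{description}
\item[Case] $n=0$. A shape is in $\cC_0=\cH_0$ iff every colour present
satisfies $g_0\fit g_i$ for all $i$, and each of the $m+1$ induced profiles is
in $I_a$. Increasing a count that is at least $b$ increases only profile
entries that are at least $b$. Theorem~\ref{thm:inhab} applies.
\item[Case] $n+1$. Suppose at least $2\rho b_n$ variables have one colour. At
most one is the head, and there are at most $\rho$ possibilities for the list
of colours of such a variable in the child tuples. So $b_n$ of them, none the
head, have the same list. By the induction hypothesis we can replace each child
tuple in which they occur by one that has one further variable $y$ of their
colour. The new child is $n$-close, and $n$-tall if the old one was. Use the
same fresh $y$ in every child, and keep the colours of all other variables. In
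the reassembled tuple, $y$ has the required colour.
\end{description}

For each $n\ge1$ at which the pair changes, choose a shape in
$\cC_{n-1}\setminus\cC_n$ or in $\cH_{n-1}\setminus\cH_n$. By the threshold
property it stays in this difference when its counts are truncated at $b_n$.
Tag it with $a$, its support, and the name of the sequence used. The result is
a bad sequence. Indeed, for $i<j$ with equal tags, the $j$th shape lies in
$\cC_i$ (respectively $\cH_i$), and so does every smaller shape with the same
support, whereas the $i$th shape does not. With $D'=|\cT|4^{m+1}$,
Lemma~\ref{le:bad} shows that we may take
$\nu_m=\Lambda(D',\,2\rho b+2|\cT|2^{D'})$.
\end{proof}

\begin{corollary}[Finiteness]
\label{co:finite}
An existential variable $E$ is infinite iff $\Val(E)$ has a member of height at
least $\nu_0$. This is decidable in Ackermannian time.
\end{corollary}
\begin{proof}
There are only finitely many closed terms of a given type and height. So the
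first statement is the case $m=0$ of Theorem~\ref{thm:stab}. For the second,
search for an exact closed linear pattern of the type of $E$ and of height
$\nu_0$, whose flexible nodes are just those of depth $\nu_0$, and whose
existential variables $X$ all have $\Val(X)\ne\emptyset$. The last condition is
decided by Theorem~\ref{thm:inhab}. A member $M$ of height at least $\nu_0$
yields such a pattern, namely $M\cut\nu_0$. Conversely, an exact ground
instance of such a pattern is a member of height at least $\nu_0$.
\end{proof}

\begin{lemma}[Stretching]
\label{le:stretch}
Let $(R_0,\ldots,R_j)$ be $\nu_m$-tall, where $j\le m$. For every $e$ there are
non-ground $e$-generic bodies $U_0,\ldots,U_j$, with pairwise disjoint sets of
existential variables, such that $U_i\preceq U_0$ and $\gr_x(U_i)=\gr_x(R_i)$
for all $i$ and $x$.
\end{lemma}
\begin{proof}
Padding with copies of $R_0$, we may assume $j=m$. By Theorem~\ref{thm:stab}
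there is an $(e+1+\nu_0)$-tall tuple $(S_0,\ldots,S_m)$ that gives each variable
the same colour as before. Let $p$ be a node of depth $e+1$. Then
$S_0|_p\fit_{\nu_0}S_i|_p$ for all $i$.

If $S_0|_p$ has height less than $\nu_0$, all $S_i|_p$ are equal, and we keep
them. Otherwise all have height at least $\nu_0$, and we abstract each of them
separately. The new existential variables are infinite by
Corollary~\ref{co:finite}. The second case occurs for some $p$, so the
resulting bodies $U_i$ are not ground. They are linear, and (M1) and (M2) give
$U_i\preceq U_0$.
\end{proof}

\section{The Complement Algorithm}
\label{sec:compl}

We first decide equality of the sets denoted by Boolean combinations. We then
bound the height of the patterns needed to represent such a set.

\begin{lemma}[Generic Cover]
\label{le:cover}
Every closed term $M$ is an instance of a $d$-generic pattern $Q\equiv_dM$ of
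height at most $w^{d+1}+\nu_0$.
\end{lemma}
\begin{proof}
Take the pattern and substitution of Lemma~\ref{le:abs}, and carry out the
substitution on those existential variables that are not infinite. Their values
have height less than $\nu_0$ by Corollary~\ref{co:finite}. Now
apply~\eqref{eq:sandwich}.
\end{proof}

\begin{theorem}[Extensional Equality]
\label{thm:empty}
Emptiness, inclusion and equality are decidable in Ackermannian time for
Boolean combinations of patterns.
\end{theorem}
\begin{proof}
It suffices to treat emptiness. Let $\cB$ have height $d$. By
Lemmas~\ref{le:cover} and~\ref{le:sep}(2), $\|\cB\|$ is nonempty iff some
$d$-generic pattern of height at most $w^{d+1}+\nu_0$ satisfies $\cB$. These
patterns can be listed by Corollary~\ref{co:finite}. The time is elementary in
$\nu_0$ and the size of the input.
\end{proof}

Note that $\nu_0$ depends on $\Sigma$ and $A$ but not on $\cB$.

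\begin{theorem}[Height Bound]
\label{thm:height}
Let $\cB$ have height at most $d$, and put
\[
 d_1=w^{d+1},\qquad d_2=w^{d_1+1},\qquad m=w^{d_2+1},\qquad
 \bar d=d_1+d_2+\nu_m.
\]
If $\|\cB\|$ is finitely representable, then every $M\in\|\cB\|$ is an instance
of a pattern $P$ of height at most $\bar d$ with $\|P\|\subseteq\|\cB\|$.
\end{theorem}
\begin{proof}
Let $\|\cB\|=\|\cP\|$ with $\cP$ finite, and let $e\ge d$ bound the heights in
$\cP$. By Lemma~\ref{le:abs}, $M=Q\sigma$, where $Q\equiv_dM$ is $d$-deep and
has height at most $d_1$. Obtain $P$ from $Q$ by substituting
$\sigma(E)\cut(d_2+\nu_m)$ for each $E$. Then $P\preceq M$, and $P$ has height
at most $\bar d$.

Suppose that $N\in\|P\|\setminus\|\cB\|$. Then $N=Q\tau$, where
\begin{equation}
\label{eq:close}
 \tau(E)\fit_{d_2+\nu_m}\sigma(E)\qquad\text{for each $E$ in $Q$}.
\end{equation}
We shall move the differences between $M$ and $N$ beyond depth $e$, where
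$\cP$ cannot detect them, without changing the verdicts of $\cB$.

\emph{Aligning $M$ and $N$.}
Lemma~\ref{le:abs} at depth $d_1$ gives $N=Q'\tau'$, where $\tau'$ is exact and
$Q'\equiv_{d_1}N$ is $d_1$-deep of height at most $d_2$. Since $Q\preceq N$ and
$Q$ has height at most $d_1$, we have $Q'=Q\theta$ for some $\theta$. Each
$\theta(E)$ has height at most $d_2$, and $\theta(E)\tau'=\tau(E)$ by uniqueness
of matching. By~\eqref{eq:close}, every rigid node of $\theta(E)$ has the same
head in $\sigma(E)$.

Let $Z$ be an existential variable of $Q'$, and write
$\tau'(Z)=\lambda\bar z.R_Z$. A \emph{slot} of $Z$ is a pair $s=(E,p)$ such that
$E$ occurs in $Q$ and $\theta(E)|_p$ has the form $Z\,\bar y$. There are at most
$m$ slots, since $Q'$ has at most $m$ nodes. For each slot choose a permutation
$\iota_s$ of the variables that takes $\bar y$ to $\bar z$, and put
$R_s=\iota_s(\sigma(E)|_p)$. Then $R_Z\fit_{\nu_m}R_s$ by~\eqref{eq:close}.

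To \emph{fill} $s$ with a body $U$ is to replace node $p$ of $\theta(E)$ by
$\iota_s^{-1}U$. After filling all slots we apply the resulting substitution to
$Q$. Filling each slot $s$ with $R_s$ gives $M$. Filling each slot of each $Z$
with $R_Z$ gives $N$.

\emph{Stretching.}
Call $Z$ \emph{short} if $R_Z$ has height less than $\nu_m$. In this case
$R_s=R_Z$ for all its slots. Otherwise the tuple formed by $R_Z$ and the $R_s$,
for the slots $s$ of $Z$, is $\nu_m$-tall. Lemma~\ref{le:stretch} then provides
non-ground $e$-generic bodies $U_Z$ and $U_s$, with the grades of $R_Z$ and
$R_s$, such that $U_s\preceq U_Z$. Choose the existential variables of all these
bodies fresh and pairwise disjoint. Define four patterns by filling each slot
$s$ of each $Z$ as follows:
\[
\begin{array}{l|cccc}
 & Q_1 & Q_2 & Q_1' & Q_2'\\ \hline
 Z\text{ short} & R_Z & R_Z & R_Z & R_Z\\
 Z\text{ not short} & R_s\cut0 & U_s & Z\,\bar z & U_Z
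\end{array}
\]
Here $R_s\cut0$ uses a separate fresh existential variable for each $s$. The
first two fillings have the grades of $R_s$, and the last two those of $R_Z$, so
all four results are indeed patterns.

We have $Q\preceq Q_1\preceq M$ and $Q'\preceq Q_1'\preceq N$. So both $Q_1$ and
$Q_1'$ are $d$-deep, and~\eqref{eq:sandwich} gives $Q_1\equiv_dM$ and
$Q_1'\equiv_dN$. The patterns $Q_2$ and $Q_2'$ arise from $Q_1$ and $Q_1'$ by
substitutions that satisfy Lemma~\ref{le:sep}(1). Hence
\[
 Q_2\models\cB\qquad\text{and}\qquad Q_2'\not\models\cB.
\]

\emph{The contradiction.}
The substitutions witnessing $U_s\preceq U_Z$ have disjoint domains, so together
they show $Q_2\preceq Q_2'$. Both patterns are $e$-generic. By
Corollary~\ref{co:generic}, $Q_2$ is an instance of a member of $\cP$. Then so is
$Q_2'$, and the same corollary gives $Q_2'\models\cB$.
\end{proof}

\begin{definition}[Complete Pattern Complement]
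\label{def:alg}
Given $\Sigma$ and $\cB$, compute $\bar d$. Using Theorem~\ref{thm:empty},
compute the set $\cP$ of closed patterns $P$ of height at most $\bar d$ with
$\|P\|\subseteq\|\cB\|$, taken up to the names of existential variables. Return
$\cP$ if $\|\cP\|=\|\cB\|$, and report failure otherwise.
\end{definition}

\begin{theorem}[Correctness and Completeness]
\label{thm:main}
Let $\Sigma$ be any finite signature of the strict $\lambda$-calculus, and $\cB$
any Boolean combination of patterns of one type. The algorithm of
Definition~\ref{def:alg} terminates in Ackermannian time. It returns a finite set
of patterns denoting $\|\cB\|$ if there is one, and reports failure otherwise.
\end{theorem}
\begin{proof}
A returned set is correct by the final test. If $\|\cB\|$ is finitely
representable, that test succeeds by Theorem~\ref{thm:height}. The number $m$ is
elementary in the input size, so $\bar d$ is Ackermannian. The enumeration and
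the tests take time elementary in $\bar d$, $\nu_0$ and the input size.
\end{proof}

\section{The Size of Complements}
\label{sec:size}

The Ackermannian cost is forced by the size of the output. Let
$\ack_0(x)=x+1$ and $\ack_j(x)=\ack_{j-1}^{x+1}(1)$. This is the
Ackermann--P\'eter function, and $\ack_n(n)$ eventually exceeds every primitive
recursive function. We use its weak computation by counters, an idea due to
Mayr and Meyer~\cite{MM}.

\begin{theorem}[Lower Bound]
\label{thm:lower}
For each $n$ there are a signature and a linear pattern $P_n$, with $O(n)$
symbols in all, such that the complement of $\|P_n\|$ is finitely representable,
but every finite representation contains a pattern of height at least
$\ack_n(n)$.
\end{theorem}
\begin{proof}
Consider programs over counters $p_0,\ldots,p_n$, initially zero. Decrementing a
zero counter blocks, and $(\cdot)^*$ is nondeterministic iteration. Put
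$\Pi_0=\mathsf{inc}\ p_0$ and
\[
 \Pi_j=(\mathsf{dec}\ p_0;\ \mathsf{inc}\ p_j)^*;\ \mathsf{inc}\ p_0;\
 \mathsf{inc}\ p_j;\ (\mathsf{dec}\ p_j;\ \Pi_{j-1})^*.
\]
Our program increments $p_0$ exactly $n$ times and then runs $\Pi_n$. Each loop
decrements a counter that its body never increments. By induction on $j$ there is
no infinite run, so by K\"onig's lemma there are finitely many runs. If
$p_1,\ldots,p_j$ start at zero and all loops are run to exhaustion, $\Pi_j$
changes $p_0$ from $x$ to $\ack_j(x)$ and restores them to zero. So some complete
run has length at least $\ack_n(n)$.

Draw the program as a flowchart with $O(n)$ edges, leading from
$q_{\mathrm{in}}$ to $q_{\mathrm{out}}$. As atomic types take the control points,
the counters, and one further type $o$. For each edge from $q$ to $q'$ declare a
constant of type
\[
 p\ar1q\ar1q',\qquad (p\ar1q)\ar1q',\qquad\text{or}\qquad q\ar1q',
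\]
according as the edge increments $p$, decrements $p$, or does nothing. Declare
also $c:q_{\mathrm{in}}$ and $c':o\ar{u}q_{\mathrm{in}}$. Let
\[
 P_n=\lambda z^ux_0^u\ldots x_n^u.\ E\,z^0x_0^u\cdots x_n^u
 \ :\ o\ar{u}p_0\ar{u}\cdots p_n\ar{u}q_{\mathrm{out}}.
\]

In a closed term of this type, the nodes of control type form a chain ending in
$c$ or $c'\,z$, and all other nodes are variables. Read from the inside out, the
chain is a path in the flowchart. Along it, the value of each counter $p$ is at
least the number of free variables of type $p$. Indeed, an increment adds at most
one such variable, and a decrement removes exactly one because its binder is
strict. So the path is a run, and there are only finitely many closed terms.
Conversely, every complete run gives a term with either ending. Use a new
variable at each increment, bind one at each decrement, and identify those left
over with the $x_i$.

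The grade of $z$ is $\bot$ if the chain ends in $c$, and $u$ if it ends in
$c'\,z$. The complement of $\|P_n\|$ is therefore the finite set of terms of the
second kind. Let $M$ be one whose final node $c'\,z$ has depth at least
$\ack_n(n)$. Replacing that node by $c$ gives a term $N\in\|P_n\|$.

Suppose $Q\preceq M$ and $Q$ has height less than $\ack_n(n)$. Then $Q$ has
exactly one flexible node of control type, so the existential variable there is
not repeated. By (M2), $z$ has label $u$ at that node. All other variables have
the same grades there in $M$ and in $N$. Hence $Q\preceq N$, and $Q$ cannot
belong to a representation of the complement.
\end{proof}

\section{The Algebra of Patterns}
\label{sec:algebra}

The finitely representable sets of a given type form a lattice. Indeed, if $P$
and $P'$ have height at most $d$, Lemma~\ref{le:abs} shows that $\|P\|\cap\|P'\|$
is represented by their common instances of height at most $w^{d+1}$. We now
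examine the complemented elements of this lattice, extending the first-order
analysis of Lassez and Marriott.

Say that $\Sigma$ and $A$ have \emph{strict heads} if every constant, and every
variable bound in a closed pattern of type $A$, has a type of the form
$B_1\ar1\cdots B_r\ar1a$. This covers the simple patterns of~\cite{MP}.

\begin{theorem}[Complemented Sets]
\label{thm:linear}
If a set of closed terms of type $A$ and its complement are both finitely
representable, then both are represented by finite sets of linear patterns. With
strict heads, a finite set of patterns has a finitely representable complement iff
it is equivalent to a finite set of linear patterns.
\end{theorem}
\begin{proof}
Let $\cP$ and $\cP'$ represent the two sets and have height at most $d$. Given a
closed term $M$, take $M\cut(d+1)$ and restore the nodes whose existential
variables are not infinite. This gives a linear $d$-generic $Q\preceq M$ of height
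at most $d+1+\nu_0$. By Lemma~\ref{le:sep}(2), $Q$ is an instance of a member of
$\cP\cup\cP'$, so $\|Q\|$ lies within one of the two sets. There are only finitely
many such $Q$, which proves the first statement.

It remains to complement a finite set $\cP$ of linear patterns, of height at most
$d$, when heads are strict. For simple patterns this is the theorem of~\cite{MP},
where the extension to other abstractions is also noted. Every grade in a closed
term is now $\bot$ or $1$. So all ground instances of $M\cut(d+1)$ have the heads
and grades of $M$ down to depth $d$. Linear patterns test only (M1) and (M2).
Hence the finitely many patterns $M\cut(d+1)$ with $M\notin\|\cP\|$ represent the
complement.
\end{proof}

Thus, over the signatures of~\cite{MP}, their Boolean algebra is the largest one
that consists of finitely representable sets.

We end by allowing quantifiers. \emph{Formulas} are built from equations between
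closed patterns of equal type, using the Boolean connectives and quantifiers over
existential variables. These range over the closed terms of their types. For each
list of types that we need, add a fresh atomic type $o$ and a tupling constant
$\langle\cdots\rangle:A_1\ar1\cdots A_n\ar1o$. This creates no terms at the old
types. The solutions of a formula with free existential variables
$E_1,\ldots,E_n$ are then a set of closed terms $\langle M_1,\ldots,M_n\rangle$.

\begin{lemma}[Projection]
\label{le:proj}
From a Boolean combination $\cB$ on $(n+1)$-tuples one can compute a Boolean
combination that denotes the projection of $\|\cB\|$ to the first $n$ components.
\end{lemma}
\begin{proof}
Let $\cB$ have height $d$, and let $Q$ range over the $d$-generic patterns of
height at most $w^{d+1}+\nu_0$. Each is a tuple; let $Q^-$ omit its last
component. Call the existential variables of $Q^-$ \emph{public}, and the
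remaining ones of $Q$ \emph{private}. Let $\sigma$ range over all ground
substitutions for the public ones. Each $Q\sigma$ is still $d$-generic. The
projection is
\[
 \bigcup_Q\ \{Q^-\sigma\mid Q\sigma\models\cB\}.
\]
One inclusion follows from Lemma~\ref{le:sep}(2), and the other from
Lemma~\ref{le:cover} and~\eqref{eq:sandwich}. The map $\sigma\mapsto Q^-\sigma$ is
a bijection onto $\|Q^-\|$. So it suffices to represent
$\{Q^-\sigma\mid P\preceq Q\sigma\}$ for each pattern $P$ of $\cB$.

Let $e$ bound the heights of $P$ and $Q$. We claim that this set is the union of
the sets $\|Q^-\theta\|$ such that $P\preceq Q\theta$, where $\theta$ gives the
public variables values of height at most $w^{e+1}$ containing no private
variable. Each of these sets is contained in it, by transitivity of $\preceq$.

Conversely, let $P\preceq Q\sigma$. Lemma~\ref{le:abs} at depth $e$ gives
$Q\sigma=Q'\tau$ with $Q'\equiv_eQ\sigma$ of height at most $w^{e+1}$. So
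$P\preceq Q'$, and $Q'=Q\theta$ for some $\theta$. The flexible nodes of $Q\sigma$
are kept in $Q'$, so $\theta$ fixes the private variables. For public $E$, the
pattern $\theta(E)\tau=\sigma(E)$ is ground and $\tau$ acts only on fresh
existential variables, so $\theta(E)$ contains no private one. Thus $\theta$ is as
required, and $Q^-\sigma\in\|Q^-\theta\|$.
\end{proof}

\begin{theorem}[Negation Elimination]
\label{thm:fo}
Over any finite signature of the strict $\lambda$-calculus, satisfiability and
validity of formulas are decidable. It is decidable whether the solutions of a
formula are finitely representable, and if so a representation can be computed.
\end{theorem}
\begin{proof}
The solutions of $P=P'$ in the unknowns $\bar E$ are the projection of
$\|\langle\bar E,P\rangle\|\cap\|\langle\bar E,P'\rangle\|$, where the $E_i$ are
$\eta$-expanded. By induction and Lemma~\ref{le:proj}, the solutions of any formula
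are denoted by a computable Boolean combination. Apply Theorems~\ref{thm:empty}
and~\ref{thm:main}.
\end{proof}

\section{Conclusions}
\label{sec:concl}

Linearity and simplicity guarantee that a finite complement exists, but neither is
needed to decide whether it exists or to find it. Our procedure covers the whole
strict $\lambda$-calculus, with repeated existential variables and with
quantifiers. It proceeds by enumeration and is not intended for implementation.
On simple linear patterns the syntax-directed algorithm of~\cite{MP} remains the
one to use.

Theorems~\ref{thm:main} and~\ref{thm:lower} determine the worst-case cost of
\emph{producing} a relative complement. We have not determined the exact complexity
of the associated decision problems. Emptiness is \textsc{2-ExpTime}-hard
by~\cite{Schmitz}, and our results do not exclude elementary algorithms for it or
for the existence of a finite representation. For quantified formulas we claim
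decidability only. The extension to dependent types proposed in~\cite{MP} is not
addressed here.

\end{document}
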